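# Maxima of Gaussian quadratic polynomials in arbitrary dimension: the Brown–Resnick limit and its alternatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Engelke and Hashorva proved that rescaled maxima of $n$ independent squared Bessel processes, or scalar products of Brownian motions, of fixed dimension converge to the Brown–Resnick process. We consider an arbitrary polynomial of degree at most two, whose coefficients and number of variables may depend on $n$ in any way, and give a necessary and sufficient condition for this convergence. The condition holds for squared Bessel processes and scalar products with no restriction on the dimension. We also determine all other limits, allowing a general class of Gaussian fields in place of Brownian motion.

*Keywords:* Bessel process, Brown–Resnick process, Gaussian quadratic form, functional convergence.

## 1. Introduction

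Pointwise maxima of independent processes are a basic object of spatial extreme value theory. Brown and Resnick [3] found that the maximum of $n$ Brownian motions, observed during a time of order $1/\ln n$, has a stationary max-stable limit. Its finite-dimensional laws are those of Hüsler and Reiss [9]. Kabluchko, Schlather and de Haan [12] extended the result to Gaussian fields, and Kabluchko [11] described all limits for triangular arrays of Gaussian processes. Non-Gaussian versions exist for spherical processes [7] and for Lévy particles [6, 17].

Consider now $n$ Brownian particles in $\mathbb R^m$. Building on the chi-square limit theorem of Hashorva, Kabluchko and Wübker [8], Das, Engelke and Hashorva [5] showed that the largest squared distance from the origin is attracted by the Brown–Resnick process. They proved the same for scalar products of two Brownian motions. The smallest distance has a different limit, found by Penrose [15]; see also [7, 11]. In these results $m$ is fixed. For growing dimension, the results known to us concern a single time point: Bose, Dasgupta and Maulik [2] treat arrays of gamma variables, and Cai and Hu [4] obtain Gaussian approximations for maxima of quadratic forms of large effective rank.

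This raises two questions. Which quadratic functions of the particles, in which dimensions, lead to the Brown–Resnick process? What happens for the others? We answer both for every sequence of polynomials of degree at most two. The only obstruction to a Brown–Resnick limit is a negative eigenvalue that is too large. When it is present, the limits belong to two explicit families, which connect the processes of Brown–Resnick and Penrose.

Section 2 states the results and Section 3 proves them. Section 4 shows that the result for convex polynomials fails in degree four. A local limit estimate, uniform in the dimension, is proved in the Appendix.

## 2. Extremal behavior of Gaussian quadratic polynomials

Let $q_n$ be a nonconstant polynomial of degree at most two on $\mathbb R^{m_n}$. Rotations and additive constants play no role, so we write
$$q_n(x)=\sum_{j=1}^{m_n}(\lambda_jx_j^2+\beta_jx_j),\qquad \lambda^\pm=\max(0,\pm\lambda_1,\dots,\pm\lambda_{m_n}).$$
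All coefficients may depend on $n$. For $\theta\ge0$ with $2\theta\lambda^+<1$, put
$$\varepsilon_j=1-2\theta\lambda_j,\qquad \mu_j=\varepsilon_j^{-1}-1,\qquad \ell_j=\theta\beta_j\varepsilon_j^{-3/2}.$$
Let $\xi$ be a standard Gaussian vector and $K(\theta)=\ln\mathbb Ee^{\theta q_n(\xi)}$. The function
$$I(\theta)=\theta K'(\theta)-K(\theta)=\frac12\sum_j(\mu_j+\ln\varepsilon_j+\varepsilon_j\ell_j^2)$$
increases strictly from $0$ to $\infty$. For $n\ge2$ define $\theta_n,b_n,v_n,\rho_n$ by
$$I(\theta_n)=\ln n,\qquad \mathbb P(q_n(\xi)>b_n)=\frac1n,\qquad v_n=\sum_j\varepsilon_j(\mu_j^2+\ell_j^2),\qquad \rho_n=\frac{2\theta_n\lambda^-}{v_n}.$$
Here and below, $\varepsilon_j,\mu_j,\ell_j$ are evaluated at $\theta_n$. Since $\varepsilon_j\mu_j^2=\mu_j+\varepsilon_j-1\ge\mu_j+\ln\varepsilon_j$, we have
$$v_n\ge2\ln n.\tag{1}$$

Let $\Gamma$ be a variogram, and let $W_i$ be independent centered Gaussian processes with $W_i(0)=0$ and $\operatorname{Var}(W_i(t)-W_i(s))=\Gamma(s,t)$. Let $\{U_i\}$ be an independent Poisson process with intensity $e^{-u}du$. The Brown–Resnick process is
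$$M_\Gamma(t)=\max_i\big(U_i+W_i(t)-\Gamma(0,t)/2\big).$$
We write $M_B$ when $\Gamma(s,t)=|t-s|$. Let $B_1,\dots,B_n$ be independent standard Brownian motions in $\mathbb R^{m_n}$, and put $\bar B_i(s)=B_i(1+s)/\sqrt{1+s}$.

**Theorem 2.1.** *For any sequence $(q_n)$, the following are equivalent.*

1. *$\rho_n\to0$.*
2. *$\theta_n\big(\max_{i\le n}q_n(\bar B_i(t/v_n))-b_n\big)\Rightarrow M_B(t)$ in $C[0,1]$.*
3. *There are $a_n,\tau_n>0$ and $b_n'\in\mathbb R$ such that $a_n\big(\max_{i\le n}q_n(\bar B_i(\tau_nt))-b_n'\big)\Rightarrow M_B(t)$ in $C[0,1]$.*

*For quadratic forms, that is, when all $\beta_j=0$, these statements are also equivalent to*
$$\frac{\lambda^+\ln n}{\lambda^-}+\sum_j\min\Big\{\frac{|\lambda_j|}{\lambda^-},\ \Big(\frac{\lambda_j}{\lambda^-}\Big)^2\ln n\Big\}\to\infty,\tag{2}$$
*where the left side is read as $\infty$ if $\lambda^-=0$.*

**Corollary 2.2.** *These statements hold if every $q_n$ is convex, and also if $\lambda^-=o(\lambda^+\ln n)$. In particular, let $m=m(n)\ge1$ be arbitrary, and let $q_n$ be either $|x|^2$ on $\mathbb R^m$ or $\langle x,x'\rangle$ on $\mathbb R^m\times\mathbb R^m$. Then*
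$$\theta_n\max_{i\le n}\Big(q_n\big(B_i(1+t/v_n)\big)-b_n(1+t/v_n)\Big)\Rightarrow M_B(t)\quad\text{in }C[0,1].$$

For squared Bessel processes, the constants are
$$\theta_n=\frac{\mu}{2(1+\mu)},\qquad v_n=\frac{m\mu^2}{1+\mu},\qquad\text{where }\mu>0\text{ solves }m\big(\mu-\ln(1+\mu)\big)=2\ln n.$$
For scalar products, $v_n=2m\theta_n^2/(1-\theta_n^2)$ and $v_n+m\ln(1-\theta_n^2)=2\ln n$. For fixed $m$ this gives the two theorems of [5], with quantile centering. The scale factor $1/2$ used there for Bessel processes remains correct exactly when $m=o(\ln n)$.

We now describe all limits, in a more general setting. Let $T\subset\mathbb R^D$ be a compact cube containing $0$. Let $Z=(Z_1,\dots,Z_{m_n})$ have independent components, each a continuous centered Gaussian process on $T$ with unit variance and correlation function $r_n$. Assume that, for some $C_0,\gamma>0$,
$$2v_n(1-r_n(s,t))\to\Gamma(s,t),\qquad 2v_n(1-r_n(s,t))\le C_0|t-s|^\gamma.\tag{A}$$
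Put $X(t)=\theta_n(q_n(Z(t))-b_n)$, and let $M_n$ be the pointwise maximum of $n$ independent copies of $X$.

The limits depend on $d\in\{0,1,\dots,\infty\}$ and on numbers $\kappa_1\ge\kappa_2\ge\dots>0$ and $\delta_j\in\mathbb R$, for $1\le j\le d$, such that
$$\kappa_0:=1-\sum_{j=1}^d\kappa_j(1+\delta_j^2)\ge0.$$
Take independent variables $\zeta_j\sim N(\delta_j,1)$, independent of $W_0,W_1,\dots$, and put
$$S_j(t)=\sqrt{\kappa_j}\,W_j(t)-\tfrac12\kappa_j\delta_j\Gamma(0,t),$$
$$\Theta(t)=\sqrt{\kappa_0}\,W_0(t)-\tfrac12\kappa_0\Gamma(0,t)+\sum_{j=1}^d\big(\zeta_jS_j(t)-\tfrac12S_j(t)^2\big).$$
The drifted processes $S_j$ are those of Kabluchko's particle systems [11, Theorem 2.1]. An increment of the $j$th summand has mean $O(\kappa_j(1+\delta_j^2)|t-s|^{\gamma/2})$ and variance $O(\kappa_j(1+\delta_j^2)|t-s|^\gamma)$. Hence the series converges in $L^2$. By (5) below and Kolmogorov's criterion, $\Theta$ has a continuous version.

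We also need variables of the form
$$\sum_jF_j,\qquad F_j=\tfrac12\mu_j(y_j^2-1)+\ell_jy_j,\qquad \mu_j\ge-1,\quad\sum_j(\mu_j^2+\ell_j^2)<\infty,\tag{3}$$
where the $y_j$ are independent standard normal variables and the coefficients are otherwise arbitrary.

Let $M$ be the pointwise maximum of a Poisson process on $C(T)$ with intensity $\nu$. We distinguish two types.

* **Type I.** Here $\nu(A)=\int_{\mathbb R}e^{-u}\,\mathbb P(u+\Theta\in A)\,du$. The process $M$ is max-stable, and it equals $M_\Gamma$ when $d=0$.
* **Type II.** Here $1\le d<\infty$ and $\kappa_0=0$. Let $Y$ be of the form (3) and independent of all $\zeta_j,W_j$. Put
$$U=Y+\frac12\sum_{j=1}^d(1+\delta_j^2-\zeta_j^2),\qquad \nu(A)=\mathbb E\big[e^{-U};\,U-u_0+\Theta\in A\big],$$
where $\mathbb E[e^{-U};U>u_0]=1$.

The number $u_0$ exists and is unique, because $U$ has no atoms, its support is an interval, and $\mathbb Ee^{-U}=\infty$.

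**Theorem 2.3.** *Assume (A).*

1. *The sequence $(M_n)$ is tight in $C(T)$, and every subsequential limit is of type I or II.*
2. *For the given $\Gamma$, every process of type I or II is the limit of $M_n$ for suitable $q_n$ and $r_n$.*
3. *Suppose $\Gamma\not\equiv0$. A process of type I or II is an increasing affine image of a Brown–Resnick process only if $d=0$. Moreover, $M_n\Rightarrow M_\Gamma$ if and only if $\rho_n\to0$.*

By convergence of types, other affine normalizations give no further limits with nondegenerate margins.

**Remark 2.4.** Two examples show where the transition occurs.

(a) For minima of squared Bessel processes, $q_n=-|x|^2$, and (2) reads $m_n\to\infty$. Thus any unbounded growth of the dimension gives a Brown–Resnick limit. For fixed $m$ the limit is of type II, with $d=m$, $\kappa_j=1/m$, $\delta_j=0$ and $Y=0$. Up to normalization, this is Penrose's process.

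(b) The scalar product of two $m$-dimensional Brownian motions with correlation $\varrho_n$ has eigenvalues $(\varrho_n\pm1)/2$. Condition (2) becomes $m+(1+\varrho_n)\ln n\to\infty$. If $m$ is fixed and $(1+\varrho_n)\ln n\to c\in(0,\infty)$, then $\theta_n\sim(\ln n)/c$ and $v_n\sim2(1+m/c)\ln n$. The limit is then of type I, with $d=m$, $\kappa_j=1/(m+c)$ and $\delta_j=0$.

## 3. Proofs

We use exponential tilting in the manner of Cramér. As in [5], a path is split into its initial value, a conditionally Gaussian term and a remainder. Paths with a low initial value are controlled by symmetry, through the following main lemma.

**Lemma 3.1.** *Let $X=X_n$ be continuous processes on $T$ with $(X(s),X(t))\overset d=(X(t),X(s))$ for all $s,t$. Let $\nu\neq0$ be a measure on $C(T)$ with $\nu(C(T))=\infty$ and $\nu(f(0)>x)<\infty$ for all $x$. Suppose there are $p\ge1$ and $p'>D$ such that, for every $x$:*

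*(a) the finite-dimensional marginals of $n\mathbb P(X\in\cdot\,,X(0)>x)$ converge weakly to those of $\nu(\cdot\cap\{f(0)>x\})$;*

*(b) for large $n$ and all $s,t$, $\ n\mathbb E[|X(t)-X(s)|^p;X(s)>x]\le C_x|t-s|^{p'}$.*

*Then the maximum $M$ of a Poisson process with intensity $\nu$ is continuous, and the maximum $M_n$ of $n$ independent copies of $X$ converges weakly to $M$ in $C(T)$.*

*Proof.* Fix $t_1,\dots,t_l$ and let $E=\{f:f(t_i)>x_i\text{ for some }i\}$. By symmetry,
$$n\mathbb P(X\in E,\,X(0)\le-L)\le\sum_in\mathbb P(X(0)>x_i,\,X(t_i)\le-L).$$
By (a), the upper limit of the right side as $n\to\infty$ tends to zero as $L\to\infty$. Applying (a) with $x=-L$ now gives $n\mathbb P(X\in E)\to\nu(E)<\infty$, for all $x_i$ outside a countable set. Hence $\mathbb P(M_n\notin E)\to e^{-\nu(E)}$, which proves convergence of the finite-dimensional distributions.

Let $\chi(u)=\max(u,-L)$. By (b),
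$$\mathbb E|\chi(M_n(t))-\chi(M_n(s))|^p\le n\mathbb E|\chi(X(t))-\chi(X(s))|^p\le2C_{-L}|t-s|^{p'}.\tag{4}$$
Thus $\chi(M_n)$ is tight, by the Kolmogorov–Chentsov criterion.

By (a), Fatou's lemma and monotone convergence, the last bound in (4) also holds for $\int|\chi(f(t))-\chi(f(s))|^p\,d\nu$. Kolmogorov's chaining argument uses only $L^p$ norms, so it gives
$$\int\sup_t|\chi(f(t))-\chi(f(0))|^p\,d\nu<\infty.$$
Therefore $\nu(\sup f>1-L)<\infty$ for every $L$. The Poisson process is almost surely nonempty, and only finitely many of its paths exceed any given level. Hence $M$ is finite and continuous.

We conclude that $\chi(M_n)\Rightarrow\chi(M)$ in $C(T)$. In particular,
$$\limsup_n\mathbb P(\inf M_n\le1-L)\le\mathbb P(\inf M\le1-L).$$
The right side tends to zero as $L\to\infty$, so the truncation can be removed. ∎

We next verify (a) and (b) for our process $X$. For a polynomial $H$ of degree at most two in jointly Gaussian variables, we use the moment comparison [10, Theorem 5.10]
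$$\|H\|_p\le C_p\|H\|_1,\qquad 1\le p<\infty.\tag{5}$$

Write $\theta=\theta_n$ and $v=v_n$, and put
$$\alpha_j=1-\varepsilon_j=\varepsilon_j\mu_j,\qquad w_j=\mu_j^2+\ell_j^2,\qquad \sigma^2=\sum_jw_j.$$
Then $v=\sum_j\varepsilon_jw_j$. Since $\varepsilon_j\ge1/(1+\sigma)$ and $\varepsilon_j\mu_j^2\ge\varepsilon_j-2$,
$$|\mu_j|\le\sigma\le v+1,\qquad\varepsilon_j\le v+2.\tag{6}$$

Define $d\tilde{\mathbb P}=e^{\theta q_n(Z(0))-K(\theta)}d\mathbb P$. Under $\tilde{\mathbb P}$,
$$Z_j(0)=\sqrt{\varepsilon_j}\,\ell_j+y_j/\sqrt{\varepsilon_j},$$
with independent standard normal $y_j$. With $F_j$ as in (3), we have $F:=\theta(q_n(Z(0))-K'(\theta))=\sum_jF_j$. Because $I(\theta)=\ln n$,
$$n\,d\mathbb P=e^{-F}d\tilde{\mathbb P},\qquad X(0)=F-c_n,\qquad c_n:=\theta(b_n-K'(\theta)).$$

Put $F_A=\sum_{j\in A}F_j$ and $\mathbb Q_x=n\mathbb P(\cdot\cap\{X(0)>x\})$. We write $\|\cdot\|_p$ for the norm in $L^p(\tilde{\mathbb P})$ and $\|\cdot\|_{p,x}$ for the norm in $L^p(\mathbb Q_x)$. Constants $C$ may depend on $p$, $x$ and the data in (A), and $n$ is always large.

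Add coordinates with $\lambda_j=\beta_j=0$, so that there is at least one such coordinate and $m_n\to\infty$. Order the coordinates so that $\varepsilon_1\ge\varepsilon_2\ge\cdots$. Given any subsequence, pass to a further one along which $\varepsilon_j/v\to\kappa_j$ for all $j\ge1$. Let $d$ be the number of positive $\kappa_j$. Since $\varepsilon_1=1+2\theta\lambda^-$,
$$\rho_n\to\kappa_1.\tag{7}$$
For $j\le d$ we have $\mu_j\to-1$, and $\ell_j$ is bounded, so we may assume $\ell_j\to\delta_j$. For finite $k\le d$,
$$\frac1v\sum_{j>k}\varepsilon_jw_j\to\bar\kappa_k:=1-\sum_{j=1}^k\kappa_j(1+\delta_j^2)\ge0.$$
Finally, we may assume that one of two cases occurs.

*Case I: $\sigma\to\infty$.* Put $J=\{j:\varepsilon_j>v\sigma^{-1/5}\}$. Then $\sum_{j\in J}w_j\le\sigma^{1/5}$, and each fixed $j\le d$ eventually belongs to $J$. Let $\nu$ be of type I.

*Case II: $\sigma$ is bounded.* Let $J$ contain all indices. Since $\liminf w_j\ge1$ for $j\le d$, the number $d$ is finite. Also $\sum_{j>d}\varepsilon_jw_j\le\varepsilon_{d+1}\sigma^2=o(v)$, so $\kappa_0=0$ and $d\ge1$.

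In case II we may assume that $\sum_{j>d}F_j\Rightarrow Y$, with $Y$ of the form (3). This is a standard compactness argument; compare [13]. Indeed, order these terms by decreasing $|\mu_j|$, and make each coefficient and the total variance converge. After $k$ terms, all remaining $|\mu_j|$ are at most $\sigma/\sqrt k$, so the remainder is asymptotically Gaussian as $k\to\infty$. A Gaussian summand is a term of (3) with $\mu_j=0$.

Consequently $F\Rightarrow U$ under $\tilde{\mathbb P}$, where $\zeta_j=\delta_j-y_j$. Let $\nu$ be the corresponding measure of type II.

In both cases, let $\mathcal J$ be the $\sigma$-field generated by the paths $Z_j$, $j\in J$.

**Lemma 3.2.** *Fix $x\in\mathbb R$ and $p\ge1$.*

*(a) In case I, $\tilde{\mathbb E}[d\mathbb Q_x/d\tilde{\mathbb P}\mid\mathcal J]\to e^{-x}$ in $L^2(\tilde{\mathbb P})$. In case II, $c_n\to u_0$.*

*(b) Let $H$ be a polynomial of degree at most two in finitely many values of $Z$. If $H$ is $\mathcal J$-measurable, then $\|H\|_{p,x}\le C\|H\|_2$. In case I, every such $H$, measurable or not, satisfies $\|H\|_{p,x}\le C\sigma^{1/20}\|H\|_2$.*

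*(c) If $A\supset J^c$, then $\|F_A\|_{p,x}=o(v)$.*

*Proof.* In case II,
$$n\mathbb P(F>x)=\tilde{\mathbb E}[e^{-F};F>x]\to\mathbb E[e^{-U};U>x].$$
Since $n\mathbb P(F>c_n)=1$, we get $c_n\to u_0$. The density $d\mathbb Q_x/d\tilde{\mathbb P}$ is therefore bounded, and (b) and (c) follow from (5).

In case I, apply Lemma A.1 to $F_{J^c}$, whose parameter $\sigma'$ satisfies $\sigma'\sim\sigma$. It provides $\omega\in[c\sigma^{-1.1},1]$. With $z=\ln\omega-F_J$,
$$\tilde{\mathbb E}\big[e^{-F}1_{\{F-\ln\omega>x\}}\mid\mathcal J\big]=\omega^{-1}\tilde{\mathbb E}\big[e^{z-F_{J^c}}1_{\{F_{J^c}-z>x\}}\mid\mathcal J\big].$$
This quantity is always at most $e^{-x}/\omega$. By Lemma A.1, it tends to $e^{-x}$ uniformly on $\{|z|\le\sigma'^{1/5}\}$. Since $\|F_J\|_2\le\sigma^{1/10}$, the complementary event has probability $O(\sigma^{-k})$ for every $k$, by (5). The convergence therefore holds in $L^2$.

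Taking expectations gives $c_n-\ln\omega\to0$. Part (a) follows by monotonicity in $x$.

The first bound in (b) follows from (a), the Cauchy–Schwarz inequality and (5). For the second, note that $\mathbb Q_x$ has bounded mass and density at most $C\sigma^{1.1}$. With $\bar p=\max(p,22)$,
$$\|H\|_{p,x}\le C\|H\|_{\bar p,x}\le C\sigma^{1.1/\bar p}\|H\|_{\bar p}\le C\sigma^{1/20}\|H\|_2.$$

For (c), we have $F\ge-C\ln\sigma$ on $\{X(0)>x\}$, and $u^pe^{-u}$ is bounded for $u\ge\sqrt\sigma$. Hence $\|F\|_{p,x}\le C\sqrt\sigma$. Part (b) gives $\|F_{A^c}\|_{p,x}\le C\sigma^{1/10}$, and (6) completes the proof. ∎

For $t\in T$ put
$$h=1-r_n(0,t),\qquad V_j(t)=Z_j(t)-r_n(0,t)Z_j(0),\qquad \Delta_j=V_j(t)-hZ_j(0).$$
The processes $V_j$ are independent of $Z(0)$, so weighting by $d\tilde{\mathbb P}/d\mathbb P$ or $d\mathbb Q_x/d\mathbb P$ leaves their law unchanged. Taylor's formula gives
$$X(t)-X(0)=\sum_j\Xi_j(t),\qquad\Xi_j=g_j\Delta_j+\tfrac12\alpha_j\Delta_j^2,\qquad g_j=\sqrt{\varepsilon_j}(\ell_j+\mu_jy_j).$$

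**Lemma 3.3.** *Fix a finite $k\le d$ and let $G=\sum_{j>k}g_j^2$. Then*
$$\sum_{j>k}\Xi_j(t)=\sum_{j>k}g_jV_j(t)-hG+R(t),$$
*where, uniformly for $hv$ in a bounded set,*
$$\|G/v-\bar\kappa_k\|_{p,x}\le C\sqrt{\kappa_{k+1}}+o(1),\qquad\|R(t)\|_{p,x}\le\big(C\sqrt{\kappa_{k+1}}+o(1)\big)hv.$$

*Proof.* Let $\Lambda_j=\mu_j(y_j^2-1)+\ell_jy_j$. Since $Z_j(0)=g_j+\sqrt{\varepsilon_j}\,y_j$, direct expansion gives
$$g_j^2=\varepsilon_jw_j+2F_j-2\varepsilon_jF_j,\qquad Z_j(0)g_j=g_j^2+\alpha_j+\varepsilon_j\Lambda_j.\tag{8}$$
Thus $\Xi_j=g_jV_j-hg_j^2+R_j$, where
$$R_j=-h\varepsilon_j\Lambda_j+\tfrac12\alpha_j(\Delta_j^2-2h).$$

Let $A$ be a set of indices with $\max(1,\varepsilon_j)\le\eta v$ for all $j\in A$, where $\eta\le2$. Then $|\alpha_j|\le\eta v$ for $j\in A$. Under $\tilde{\mathbb P}$, the variable $\Delta_j$ is normal, with mean $-h\sqrt{\varepsilon_j}\ell_j$ and variance $2h+h^2\mu_j$. This variance is at most $Ch$, by (6). Therefore
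$$|\tilde{\mathbb E}R_j|=\tfrac12h^2\varepsilon_j|\mu_j^2+\alpha_j\ell_j^2|\le\tfrac12h^2\eta v\,\varepsilon_jw_j,$$
$$\operatorname{Var}R_j\le C\big(h^2\varepsilon_j^2w_j+h^2\alpha_j^2+h^3\alpha_j^2\varepsilon_j\ell_j^2\big)\le Ch^2\eta v\,\varepsilon_jw_j.$$
Different coordinates are independent under $\tilde{\mathbb P}$, so
$$\Big\|\sum_{j\in A}R_j\Big\|_2\le C\sqrt\eta\,hv,\qquad\Big\|\sum_{j\in A}\varepsilon_jF_j\Big\|_2\le\sqrt\eta\,v.\tag{9}$$

For $A=J\cap\{j>k\}$, take $\eta=\max(1,\varepsilon_{k+1})/v\to\kappa_{k+1}$ and use the first bound of Lemma 3.2(b). In case I, for $A=J^c$, take $\eta=\sigma^{-1/5}$ and use the second bound; here $\sigma^{1/20}\sqrt\eta\to0$. Together with (8) and Lemma 3.2(c), this proves both estimates. ∎

**Proof of Theorem 2.3.** *Part 1.* We check Lemma 3.1 along the chosen subsequence. The symmetry assumption holds because $(Z(s),Z(t))$ is exchangeable.

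For condition (b), take $k=0$ in Lemma 3.3. Given $Z(0)$, the sum $\sum_jg_jV_j(t)$ is centered normal with variance at most $2hG$. Hence
$$\|X(t)-X(0)\|_{p,x}\le C\sqrt{hv}.$$
This calculation involves only the correlation $1-h$ of the two Gaussian vectors, so it applies to any pair $s,t$. By (A), condition (b) holds for any $p>2D/\gamma$, with $p'=\gamma p/2$.

For condition (a), all convergence below refers to a fixed finite set of times. By (A), $\sqrt v\,V_j\Rightarrow W_j$. For fixed $j\le d$, jointly under $\tilde{\mathbb P}$,
$$g_j/\sqrt v\Rightarrow\sqrt{\kappa_j}\,\zeta_j,\qquad\sqrt v\,\Delta_j\Rightarrow S_j/\sqrt{\kappa_j},\qquad\alpha_j/v\to-\kappa_j.$$
Thus $\Xi_j\Rightarrow\zeta_jS_j-S_j^2/2$.

In case I, fix a finite $k\le d$. The processes $\Xi_1,\dots,\Xi_k$ are $\mathcal J$-measurable. Apply Lemma 3.2(a) at every level $x'\ge x$. It shows that, under $\mathbb Q_x$, these processes have the same limit as above and are asymptotically independent of $X(0)$. The limit measure of $X(0)$ is $e^{-u}1_{\{u>x\}}du$.

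In case II, take $k=d$. The convergence under $\tilde{\mathbb P}$ holds jointly with $F\Rightarrow U$. The density $e^{-F}1_{\{F-c_n>x\}}$ is bounded, $c_n\to u_0$, and $U$ has no atoms. The joint limit under $\mathbb Q_x$ is therefore obtained by weighting with $e^{-U}1_{\{U-u_0>x\}}$.

It remains to treat the coordinates $j>k$. Given $Z(0)$ and $Z_1,\dots,Z_k$, the process $\sum_{j>k}g_jV_j$ has the law of $\sqrt G\,V$, where $V$ is an independent copy of $V_1$. Replace $G/v$ by $\bar\kappa_k$ and delete $R$. By Lemma 3.3 and $|\sqrt a-\sqrt b|\le\sqrt{|a-b|}$, the error in $L^1(\mathbb Q_x)$ is at most $C\kappa_{k+1}^{1/4}+o(1)$. What remains converges to the independent summand
$$\sqrt{\bar\kappa_k}\,W_0(t)-\tfrac12\bar\kappa_k\Gamma(0,t).$$
If $d<\infty$, take $k=d$. Otherwise let $k\to\infty$ after $n\to\infty$, using [1, Theorem 3.2]. This proves condition (a), and part 1 follows.

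*Part 2.* Any numbers $\varepsilon_j>0$ and $\ell_j\in\mathbb R$ satisfying
$$\tfrac12\sum_j(\varepsilon_j^{-1}-1+\ln\varepsilon_j+\varepsilon_j\ell_j^2)=\ln n\tag{10}$$
come from a polynomial with $\theta_n=1$, namely $\lambda_j=(1-\varepsilon_j)/2$ and $\beta_j=\varepsilon_j^{3/2}\ell_j$.

Fix $k$, with $k\ge d$ if $d$ is finite, and let $w\ge1$. For $j\le\min(k,d)$, take $\varepsilon_j=\kappa_jw$ and $\ell_j=\delta_j$. Then add the following coordinates.

* For type I, add one coordinate with $\varepsilon=1$ and $\ell^2=\bar\kappa_{\min(k,d)}w+\sqrt w$.
* For type II, add the first $k$ terms of $Y$, replacing each coefficient $\mu$ by $\max(\mu,w^{-1/2}-1)$.

As $w\to\infty$, we have $v/w\to1$, while the left side of (10) is continuous and tends to infinity. Hence (10) has solutions $w=w(n,k)\to\infty$ as $n\to\infty$. Letting $k=k_n\to\infty$ sufficiently slowly puts the whole sequence in case I or II, respectively, with the prescribed parameters.

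Finally, $\Gamma$ is negative definite, so $r_n=\exp(-\Gamma/(2v_n))$ is a correlation function, and it satisfies (A). The proof of part 1 gives the required limit.

*Part 3.* In type II, $M(0)$ is not of Gumbel type. Otherwise $e^{-u}\mathbb P(U\in du)$ would be proportional to $e^{-cu}du$ on all of $\mathbb R$, for some $c>0$. This is impossible for a probability law.

In type I, $M(0)$ is standard Gumbel, and
$$-\ln\mathbb P(M(0)\le0,\,M(t)\le x)=\mathbb E\max(1,e^{\Theta(t)-x}).\tag{11}$$
The right side determines the law of $\Theta(t)$. For a Brown–Resnick process this law is Gaussian, possibly degenerate.

Since $\Gamma\not\equiv0$, there is $t$ with $\Gamma(0,t)>0$. If $d\ge1$, then for every such $t$ the term $-S_1(t)^2/2$ gives
$$\mathbb Ee^{-z\Theta(t)}=\infty\qquad\text{whenever }z\kappa_1\Gamma(0,t)>1.\tag{12}$$
So $\Theta(t)$ is not Gaussian. This proves the first assertion. The second follows from (7), since $d=0$ forces case I. ∎

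**Proof of Theorem 2.1.** The process $Z(t)=\bar B_1(t/v_n)$ satisfies (A) on every bounded interval $[0,\tau]$, with $\Gamma(s,t)=|t-s|$. Thus statement 1 implies statement 2, which implies statement 3.

Suppose statement 3 holds and statement 1 fails. Along a subsequence, $M_n\Rightarrow M$ on all bounded intervals, with $d\ge1$, and $\tau_nv_n\to c\in[0,\infty]$. Convergence of types at $t=0$ shows that $M$ is of type I, that $a_n/\theta_n\to1$, and that $\theta_n(b_n'-b_n)\to0$. Therefore $M_n(\tau_nv_n\,\cdot)\Rightarrow M_B$ in $C[0,1]$.

If $c<\infty$, then (11) gives $\Theta(c)\sim N(-1/2,1)$. This contradicts $\Theta(0)=0$ when $c=0$, and (12) when $c>0$. If $c=\infty$, tightness of $M_n(\tau_nv_n\,\cdot)$ gives $M_n(1)-M_n(0)\to0$ in probability. Then (11) gives $\Theta(1)=0$, again contradicting (12).

It remains to consider (2). Let all $\beta_j=0$. We may assume $\lambda^->0$ and rescale so that $\lambda^-=1$. Put $L=\ln n$ and $K_0(\theta)=K(\theta)-\theta\sum_j\lambda_j$. Then $K_0$ is nonnegative and convex, and
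$$K_0'(\theta)=\sum_j\frac{2\theta\lambda_j^2}{1-2\theta\lambda_j},\qquad\rho_n=\frac1{K_0'(\theta_n)}.$$
For fixed $\delta>0$ with $4\delta L\lambda^+\le1$,
$$K_0'(\delta L)\asymp\sum_j\min(|\lambda_j|,L\lambda_j^2),\tag{13}$$
with constants depending only on $\delta$.

Suppose $K_0'(\theta_n)\le C$ along a subsequence. Then $L=I(\theta_n)\le C\theta_n$, so $L\lambda^+\le C/2$. Monotonicity of $K_0'$ and (13), with $\delta=1/(2C)$, show that the left side of (2) is bounded.

Conversely, suppose that side is at most $C$ along a subsequence, and take $\delta=1/(4C)$. By convexity,
$$L=\sup_\theta\big(\theta K_0'(\theta_n)-K_0(\theta)\big)\ge\delta L\big(K_0'(\theta_n)-K_0'(\delta L)\big).$$
By (13), $K_0'(\theta_n)$ is bounded. Hence (2) is equivalent to $\rho_n\to0$. ∎

**Proof of Corollary 2.2.** If $\lambda^-=0$, then $\rho_n=0$. If $\lambda^+>0$, then (1) and $2\theta_n\lambda^+<1$ give $\rho_n\le\lambda^-/(2\lambda^+\ln n)$. The scalar product has $\lambda^+=\lambda^-=1/2$. For a quadratic form, the process displayed in the corollary equals $(1+t/v_n)M_n(t)$, and $v_n\to\infty$. ∎

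## 4. Conclusion and further work

Theorems 2.1 and 2.3 settle the limit problem for polynomials of degree at most two. In particular, every sequence of convex polynomials of this degree is attracted by the Brown–Resnick process. The analogous statement in degree four is false, even in two variables and at a single time.

To see this, let $s,s'$ be independent $\chi_1^2$ variables, and define $L$ by $\mathbb P(s>L)=1/n$. The convex polynomial $q_n(x)=x_1^4/L+x_2^2$ satisfies $q_n(\xi)\overset d=s^2/L+s'$. We have $n\mathbb P(s>L-u)\to e^{u/2}$, and $n\mathbb P(s>L-u)\le Ce^{u/2}$ for $0\le u\le 3L/4$.

Split the event $\{s^2/L+s'>L+x\}$ according to whether $s\le L/2$. On the first part, condition on $s$; the conditional probability times $n$ is at most $Ce^{s/4}$. On the second, condition on $s'$; the corresponding bound is $Ce^{s'/3}$. Dominated convergence gives
$$n\mathbb P(q_n(\xi)>L+x)\to e^{-x/2}+\mathbb Ee^{(s'-x)/4}=e^{-x/2}+\sqrt2\,e^{-x/4}.$$
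The limit law of the maximum is therefore not of Gumbel type.

We have not determined rates of convergence, nor treated coordinates with different correlation functions. Both are natural next questions.

## Appendix

The next estimate is needed because $F/\sigma$ need not be asymptotically normal, and its density need not be bounded. The proof uses a regularized form of the density formula of Malliavin calculus; see [14, Section 2.1].

**Lemma A.1.** *Let $F$ be a finite sum of the form (3), and let $\sigma^2=\sum_j(\mu_j^2+\ell_j^2)$. For large $\sigma$ there is $\omega\in[c\sigma^{-1.1},1]$, with an absolute constant $c>0$, such that for each fixed $x$,*
$$\sup_{|z|\le\sigma^{1/5}}\Big|\omega^{-1}\mathbb E[e^{z-F};F-z>x]-e^{-x}\Big|\to0\qquad(\sigma\to\infty).$$
*The convergence is uniform in the coefficients and in the number of terms.*

*Proof.* Put $N=|\nabla F|^2=\sum_j(\ell_j+\mu_jy_j)^2$ and $\Lambda=\sum_j(\mu_j(y_j^2-1)+\ell_jy_j)$.

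*Step 1: the gradient is large unless $F$ is very negative.* Let $a=\sigma^{-0.9}\le1/4$. Put $s=a\mu_j\in[-1/4,a\sigma]$ and $P(s)=1-s+2s^2$. A Gaussian integral gives
$$\ln\mathbb Ee^{aF_j-a^2(\ell_j+\mu_jy_j)^2}=-\frac{s+\ln P(s)}2-a^2\ell_j^2\frac{1+2s}{2P(s)}\le-\frac{ca^2(\mu_j^2+\ell_j^2)}{1+|s|}.$$
For the inequality, note that $s+\ln P(s)$ vanishes at zero and has derivative $s(3+2s)/P(s)$. Summing over $j$ yields $\mathbb Ee^{aF-a^2N}\le\exp(-c\sigma^{0.1})$.

Also $\|\Lambda\|_2\le\sqrt2\,\sigma$. By Markov's inequality and (5), the event
$$\mathcal B=\{F\ge-\sigma^{0.9},\ N\le\sigma^{1.8}\}\cup\{|\Lambda|>\sigma^{1.1}\}$$
has probability $O(\sigma^{-k})$ for every $k$.

*Step 2: an approximate density.* Let $\mathbf u=\nabla F/(1+N)$ and
$$H=y\cdot\mathbf u-\operatorname{div}\mathbf u=\frac\Lambda{1+N}+\frac{2\sum_j\mu_j(\partial_jF)^2}{(1+N)^2}.$$
Then $|H|\le(|\Lambda|+2\sigma)/(1+N)$. Thus $|H|\le3\sigma^{-0.7}$ on $\{F\ge-\sigma^{0.9}\}\setminus\mathcal B$, and $\mathbb E[|H|;\mathcal B]=O(\sigma^{-2})$.

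Put $\pi(u)=\mathbb E[H;F>u]$. Gaussian integration by parts gives
$$\mathbb E\Big[\phi(F)\frac N{1+N}\Big]=\int\phi(u)\pi(u)\,du.$$
This holds for continuous $\phi$ with compact support, and hence for bounded measurable $\phi$ with compact support. For $\phi$ supported in $[-\sigma^{1/4},\sigma^{1/4}]$, Step 1 now gives
$$\Big|\mathbb E\phi(F)-\int\phi\pi\Big|\le2\sigma^{-1.8}\sup|\phi|.$$

On this interval $|\pi|\le4\sigma^{-0.7}$, so $\mathbb P(|F|\le\sigma^{1/4})\le C\sigma^{-0.45}$. For $|u|\le\sigma^{1/4}$ it follows that
$$|\pi(u)-\pi(0)|\le3\sigma^{-0.7}\,\mathbb P(|F|\le\sigma^{1/4})+O(\sigma^{-2})\le C\sigma^{-1.15}.$$
With $\omega=\pi(0)\le1$, we obtain
$$\Big|\mathbb E\phi(F)-\omega\int\phi\Big|\le C\sigma^{-1.15}\Big(\int|\phi|+\sup|\phi|\Big).\tag{14}$$

*Step 3: a lower bound for $\omega$.* We have $\mathbb EF=0$ and $\|F\|_2\asymp\sigma$. By (5), $\mathbb EF_+=\mathbb EF_-\ge c\sigma$. The Cauchy–Schwarz inequality then bounds both $\mathbb P(F\ge1)$ and $\mathbb P(F\le0)$ below by a positive constant.

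Apply the Gaussian inequality $\mathbb E|f-\mathbb Ef|\le\sqrt{\pi/2}\,\mathbb E|\nabla f|$ for Lipschitz functions [16, Chapter 2] to $f=\min(F_+,1)$. Hölder's inequality, (5) and $\mathbb EN=\sigma^2$ give
$$c\le\mathbb E[\sqrt N;\,0\le F\le1]\le C\sigma\,\mathbb P(0\le F\le1)^{10/11}.$$
By (14), $\omega\ge c\sigma^{-1.1}$.

Finally, apply (14) to $\phi(u)=e^{z-u}1_{\{z+x<u\le\sigma^{1/4}\}}$. After division by $\omega$, the error is $O(\sigma^{-0.05})$. The omitted range $F>\sigma^{1/4}$ contributes at most $\omega^{-1}\exp(-\sigma^{1/4}/2)$, which tends to zero. ∎
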